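# Joint Costs in Acyclic Pushdown Networks: A Complete Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acyclic networks of pushdown systems are one of the few models of communicating recursive programs with decidable reachability. Recent work adds weights to this model and computes the best or worst cost of each process separately. Many questions about a network instead relate the costs that several processes incur on the *same* run. Total latency, trade-offs and amplification are examples.

We determine exactly which of these questions are decidable. For every acyclic topology and every Presburger constraint on the vector of accumulated costs, one of two things happens. Either every positive instance has a witness run of singly exponential length, which puts the problem in NEXPTIME, or the problem is undecidable. The dividing line is a property we call *tameness*: the constraint must tolerate observed processes running much longer than their observers. We also obtain a positive result beyond this line. If at most two processes use their stacks, the worst-case mean cost is computable to any precision, although it is undecidable whether some run attains a given mean.

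## 1 Introduction

Two pushdown processes that read each other's control states can simulate a Turing machine. Atig, Bouajjani and Touili [3] showed that reachability becomes decidable when observation is acyclic. Nevatia and Basin [14] recently introduced quantitative verification for these networks. For a class of semirings that includes the arctic and tropical ones, they aggregate the weight of each process over all global runs.

Their analysis returns one value per process, and different values may come from different runs. It therefore does not yield the total cost of a run, and it cannot compare the costs of two processes. For a single pushdown system, Parikh's theorem [16] answers every Presburger question about additive costs. We ask how much of this survives in a network.

**Challenges.** The decision procedures of [3, 14] pass downward or upward closures from one process to the next, and these closures forget counts. Retaining all counts is impossible. An observer sees a subword of the behaviour it observes, so a constraint equating two lengths makes the communication perfect. The difficulty is to retain enough counting information for every decidable constraint, and to prove that all other constraints are undecidable.

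### 1.1 A Motivating Example

A *worker* observes the control state of a *dispatcher*. Suppose the dispatcher either handles a job itself at cost 5, or posts it for the worker to handle at cost 5. The per-process worst cases are $(5,5)$ and the best cases are $(0,0)$. Yet every completed run has total cost 5.

Now let both processes be arbitrary recursive programs, with accumulated costs $x_{\mathsf d}$ and $x_{\mathsf w}$. Consider four questions.

- **(Q1)** What are the least and the greatest total cost $x_{\mathsf d}+x_{\mathsf w}$?
- **(Q2)** Does some run satisfy $x_{\mathsf d}\ge 2x_{\mathsf w}$?
- **(Q3)** Does some run satisfy $x_{\mathsf w}\ge 2x_{\mathsf d}$?
- **(Q4)** What is the worst-case cost per step?

Questions (Q2) and (Q3) look symmetric, but only the first is decidable. We answer all four in Section 7.2.

### 1.2 Contributions

Our main result, Theorem 3.4, classifies every pair of an acyclic topology and a Presburger specification. Tame pairs have exponential witnesses, and all other pairs are undecidable. The NEXPTIME bound is optimal. As a consequence, we identify exactly the sign patterns for which optimal total weights are computable.

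The upper bound takes two steps. Section 4 decomposes a run into a small skeleton and pumps that are aligned across processes. Section 5 refines this decomposition until its cycles can be repeated without violating the specification. Section 6 proves undecidability for every specification that is not tame.

Section 7 treats mean costs, which lie on the undecidable side. We show that they can be approximated whenever at most two stacks are used.

## 2 Notation and Background

### 2.1 Some Basic Definitions

**Small numbers.** Throughout, $s$ is the size of the input, with numbers written in binary. A quantity is *small* if it is at most $2^{\pi(s)}$ for a polynomial $\pi$ that does not depend on the input. A vector is small if its entries are small in absolute value.

**Presburger sets.** A *linear set* has the form $\mathbf e_0+\mathbb N E$, with a base $\mathbf e_0\in\mathbb N^D$ and a finite set $E\subseteq\mathbb N^D$ of periods. We use three standard facts.

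- **(F1)** The Presburger sets are the finite unions of linear sets [8]. For an existential formula of size at most $s$, the bases and periods can be taken small [4].
- **(F2)** Consider $m$ linear equations in $m'$ unknowns, with integer coefficients and right-hand sides bounded by $a\geq 1$ in absolute value. If there is a solution over $\mathbb N$, there is one with entries at most $m'(ma)^{2m+1}$ [15].
- **(F3)** Suppose $\mathbf v\in\mathbb Z^m$ is not a non-negative rational combination of a finite set $V\subseteq\mathbb Z^m$, and all entries are bounded by $a\geq1$ in absolute value. Then some $\lambda\in\mathbb Z^m$, with entries bounded by $(ma)^m$, is non-negative on $V$ and negative on $\mathbf v$. This is Farkas' lemma with Cramer's rule [17].

**Pumps.** We label the nodes of a derivation tree by rules. Every node has zero or two children. Let $v'$ be a proper descendant of $v$ with the same nonterminal. Removing the subtree at $v'$ from the subtree at $v$ leaves a *pump*, with *top* $v$ and *foot* $v'$. The foot does not belong to the pump. The path from the top to the foot is the *spine*. The leaves to the left and right of the spine form the two *sides*.

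### 2.2 Networks with Costs

We use the model of [3, 14]. A *topology* consists of:

- processes $1,\dots,k$;
- a set $\mathsf{ch}$ of *channels* $(p,q)$ with $p<q$;
- a partition of the cost coordinates $1,\dots,D$ into one possibly empty block per process.

If $(p,q)\in\mathsf{ch}$, then $q$ observes $p$, and we call $p$ a *parent* of $q$. Ancestors are defined accordingly.

A *network* assigns a pushdown system to each process. A transition pushes, pops or tests one stack symbol, or leaves the stack unchanged. Each transition of $q$ has a *guard*, which is a set of tuples of control states of the parents of $q$. It also has a cost in $\mathbb N^D$ that vanishes outside the block of $q$.

In one step, a process takes a transition whose guard holds. We fix global configurations $\mathbf c$ and $\mathbf c'$, and *run* always means a run from $\mathbf c$ to $\mathbf c'$. The cost of a run is the sum of the costs of its steps. Its steps are numbered by *positions*.

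A *local trace* of $p$ is a sequence of transitions that leads $p$ from its configuration in $\mathbf c$ to its configuration in $\mathbf c'$, ignoring guards. The non-empty local traces are generated by a grammar $G_p$ of polynomial size in Chomsky normal form [9]. Let $N$ bound the number of nonterminals and rules of every $G_p$.

After a product with the control graph, each nonterminal has an entry state and an exit state, and the rules respect them. Each side of a pump is then a closed path of the control graph. Its initial state is determined by the nonterminal of the pump.

For a given run we fix derivation trees $T_p$ of its local traces, and we identify their leaves with positions. A process that never moves has the empty tree.

## 3 Tame Specifications and Cost Reachability

### 3.1 Tame Specifications

A *specification* is a Presburger set $\Phi\subseteq\mathbb N^D$. For $\mathbf n\in\mathbb N^k$ and $\mathbf d\in\mathbb N^D$, let $\mathbf n\circ\mathbf d$ be obtained by multiplying the $p$-th block of $\mathbf d$ by $n_p$, for each $p$.

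**Definition 3.1.** A *ray* of $\Phi$ is a pair $(\mathbf b,\mathbf d)$ of vectors in $\mathbb N^D$ with $\mathbf b+t\mathbf d\in\Phi$ for all $t\in\mathbb N$. For $K\ge1$, a vector $\mathbf n\in\mathbb N^k$ is *$K$-steep* if
$$n_p\ge K(n_q+1)\qquad\text{for all }(p,q)\in\mathsf{ch}.$$
The specification $\Phi$ is *tame* for the topology if, for every ray $(\mathbf b,\mathbf d)$ and every $K$, some $K$-steep $\mathbf n$ satisfies $\mathbf b+\mathbf n\circ\mathbf d\in\Phi$.

Intuitively, whenever all processes can grow at the same rate inside $\Phi$, they can also grow so that each parent far outpaces its children.

**Example 3.2.** Every finite set is tame. Now give each process $p$ a single cost $x_p$.

- For a channel $(p,q)$, the constraint $x_p\ge x_q$ is tame, and $x_p\le x_q$ is not.
- If neither of $p,q$ is an ancestor of the other, then $x_p=x_q$ is tame.
- With channels $(p,q)$ and $(p',q')$, the conjunction $x_p=x_{q'}\wedge x_{p'}=x_q$ is not tame.

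**Proposition 3.3.**

1. Tameness is decidable for topologies whose ancestor relation is total.
2. In every topology, positive Boolean combinations of the following atoms are tame: congruences, and inequalities $\mathbf a\cdot\mathbf x\ge r$ for which no $p<q$ has a negative coefficient in block $p$ and a positive one in block $q$.

We prove this in Appendix A. Part 2 covers upper and lower bounds on total costs, arbitrary constraints within one process, and all their conjunctions and disjunctions.

### 3.2 Cost Reachability

> **CostReach**
>
> **Input:** A network, configurations $\mathbf c,\mathbf c'$, and an existential Presburger formula defining $\Phi$.
>
> **Question:** Is there a run whose cost lies in $\Phi$?

**Theorem 3.4.**

1. If $\Phi$ is tame and some run has its cost in $\Phi$, then some run of small length does. On instances with tame specifications, CostReach is NEXPTIME-complete.
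2. Fix any topology and any $\Phi$ that is not tame for it. Then CostReach is undecidable, even if only two processes use their stacks.

Signed weights are a special case, since their positive and negative parts can be recorded in separate coordinates. Give each transition an integer weight. Call a process *positive* (resp. *negative*) if it has a transition of positive (resp. negative) weight. A process may be both.

**Corollary 3.5.** Suppose no negative process is a proper ancestor of a positive one. Then the supremum of the total weights of runs is computable, and is infinite or small in absolute value. Whether it is at least a given integer is decidable in NEXPTIME. For every topology and sign pattern that violates the condition, this threshold problem is undecidable.

The proof is in Appendix B. Arctic and tropical total costs are the cases in which all weights have the same sign.

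## 4 Aligned Decompositions

This section shows when the pumps of different processes can be repeated within one global run.

### 4.1 Skeletons

A *decomposition* of a derivation tree is a set of pairwise disjoint pumps whose feet lie in no pump. The remaining nodes form the *skeleton*, which becomes a derivation tree when the pumps are spliced out. No edge joins two different pumps, and there are at most as many pumps as skeleton nodes.

For a set $M$ of *marked* nodes, let $\partial M$ be the set of tree edges with exactly one end in $M$. Note that $|\partial M|\le3|M|$.

**Lemma 4.1.** Every derivation tree over at most $N$ nonterminals has a decomposition whose skeleton consists of $M$ and at most $2^{2N+1}(|\partial M|+1)$ further nodes.

The proof is a counting argument, given in Appendix C.

Fix a run and decompositions of its trees $T_p$. A *segment* of $p$ is either a skeleton leaf or a non-empty side of a pump. The segments partition the positions of $p$ into consecutive groups.

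We define partitions $\mathcal E_0,\dots,\mathcal E_k$ of all positions into intervals, called *epochs*. The partition $\mathcal E_0$ has a single epoch. To obtain $\mathcal E_p$ from $\mathcal E_{p-1}$, cut just before and just after each segment of $p$.

The decomposition of the run is *aligned* if every segment of every $p$ lies within one epoch of $\mathcal E_{p-1}$. Each epoch of $\mathcal E_p$ is then either the interval spanned by a segment of $p$, or contains no position of $p$. The *size* of the decomposition is the total number of skeleton nodes.

**Lemma 4.2.** Given $m$ marked nodes in the trees of a run, there is an aligned decomposition whose skeletons contain them and whose size is at most $C(m+1)$, with $C$ small.

*Proof.* Treat $p=1,\dots,k$ in order. In addition to the given nodes of $T_p$, mark the first position of $p$ in each epoch of $\mathcal E_{p-1}$ that has one. Then apply Lemma 4.1.

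A side consists of consecutive positions of $p$ and contains no mark, so it lies in one epoch. The skeleton has $2^{O(N)}(m+|\mathcal E_{p-1}|)$ nodes, and each contributes at most three segments. Hence $|\mathcal E_p|\le2^{O(N)}(m+|\mathcal E_{p-1}|)$, and $C=2^{O(Nk)}$ suffices. ∎

### 4.2 Replaying a Run

A *copy* of a side is a closed path that starts in the same state as the side and uses exactly the same set of transitions.

**Lemma 4.3.** Fix an aligned decomposition of a run $\rho$. For each $p$, let $w_p$ be a local trace obtained from that of $\rho$ by replacing every non-empty side with a concatenation of at least
$$\ell_p=\sum_{(p,q)\in\mathsf{ch}}|w_q|$$
copies of it. Then $w_1,\dots,w_k$ are the local traces of a run.

*Proof.* Give each step of $w_p$ an *origin*: a position of the corresponding segment of $\rho$ that carries the same transition. For $j=k,\dots,0$, we construct an interleaving $\sigma_j$ of $w_{j+1},\dots,w_k$ with two properties.

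- **(I1)** The epochs of $\mathcal E_j$ containing the origins occur in non-decreasing order along $\sigma_j$.
- **(I2)** At a step of process $q$ with origin $i$, every parent $p>j$ of $q$ is in the state it has at position $i$ of $\rho$.

The sequence $\sigma_k$ is empty. Given $\sigma_j$, we merge $w_j$ into it, one epoch $J$ of $\mathcal E_j$ at a time. By (I1), the steps of $\sigma_j$ with origin in $J$ form a factor $\sigma^J$. There are three cases.

*The epoch contains no position of $j$.* Place $\sigma^J$ after the steps of $w_j$ from earlier segments and before those from later ones. Replacement preserves the states at the ends of segments. So $j$ is now in the state it has throughout $J$ in $\rho$.

*The epoch is a skeleton leaf of $j$.* Then $\sigma^J$ is empty, and we place the single step of $j$.

*The epoch is spanned by a side of $j$.* At most $\ell_j$ steps of $\sigma^J$ belong to children of $j$. Consider the $r$-th of them, with origin $i$. The last transition of $j$ before $i$ in $\rho$ belongs to this side. Place the step directly after an occurrence of that transition in the $r$-th copy. Place the other steps of $\sigma^J$ anywhere in this part of the interleaving, keeping their order.

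The resulting sequence $\sigma_{j-1}$ satisfies (I2). It satisfies (I1) because $\mathcal E_j$ refines $\mathcal E_{j-1}$. In $\sigma_0$, every guard holds by (I2), so $\sigma_0$ is a run. ∎

## 5 An Algorithm for Cost Reachability

**A Naïve Approach.** Lemma 4.3 lets us repeat the pumps of a run, provided that parents repeat much more often than their children. This alone does not give a short witness. The pumps may be enormous, and repeating them may violate $\Phi$.

**Solution.** We break the pumps into small cycles. If these cycles cannot all be repeated within $\Phi$, a linear functional shows that some rules are used only rarely, and we move their occurrences into the skeleton. This happens at most $D$ times. The outcome is the following statement, which does not assume tameness.

**Proposition 5.1.** Suppose some run has its cost in a linear set $\Lambda=\mathbf e_0+\mathbb NE$ with small base and periods. Then there are a small ray $(\mathbf b,\mathbf d)$ of $\Lambda$ and a small $K$ with the following property. For every $K$-steep $\mathbf n$, there is a run of cost $\mathbf b+\mathbf n\circ\mathbf d$ and length at most $K\sum_p(n_p+1)$.

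### 5.1 Variants and Cycles

Let $P$ be a pump with nonterminal $X$. Tag each of its nodes *left*, *spine* or *right* according to its location, and tag the foot *spine*. Let $H(P)$ be the grammar consisting of the tagged rules used in $P$, together with $(X,\mathit{spine})\to\varepsilon$. It has at most $3N$ nonterminals and $4N+1$ rules.

A derivation has at most one spine, so no pump of $H(P)$ contains the $\varepsilon$-rule. We use the following terms.

- A *variant* of $P$ is a pump of $H(P)$ with nonterminal $(X,\mathit{spine})$. Erasing tags turns it into a pump at $X$.
- A variant is *full* if it uses every rule other than the $\varepsilon$-rule. The sides of a full variant are copies of the sides of $P$, and an empty side stays empty.
- A *cycle* of $P$ is a pump of $H(P)$ with at most $2^{5N}$ nodes.

Let $U(P)\subseteq\mathbb N^D$ be the set of non-zero costs of cycles of $P$. These vectors are small.

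**Lemma 5.2.** Every pump of $H(P)$ has its cost in $\mathbb N\,U(P)$. There is a full variant of small size, and any number of cycles can be inserted into it to obtain another full variant.

*Proof.* Suppose a pump of $H(P)$ has more than $2^{5N}\ge3N\,2^{3N}$ nodes. Then it repeats a nonterminal on its own spine, excluding the foot, or on a branch of a subtree off that spine. It therefore splits into two smaller pumps whose costs add up. Induction gives the first claim.

Close $P$ with the $\varepsilon$-rule, mark one occurrence of each rule, and apply Lemma 4.1. Removing the $\varepsilon$-leaf from the skeleton gives a small full variant. It contains every nonterminal of $H(P)$, so every cycle can be inserted. ∎

### 5.2 Balanced Decompositions

For a decomposition of a run, let $U$ be the union of the sets $U(P)$ over all its pumps. Call the decomposition *balanced* if there are integers $a_u\ge1$ and $m_e\ge0$ with
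$$\sum_{u\in U}a_u\,u=\sum_{e\in E}m_e\,e. \tag{1}$$
Both $U$ and $E$ have small cardinality, because their elements are small and $D\le s$.

**Lemma 5.3.** Every run with cost in $\Lambda$ has an aligned, balanced decomposition of small size.

*Proof.* Start with Lemma 4.2 and no marks. Suppose the current decomposition has size $m$ and is not balanced. Then $-\sum_{u\in U}u$ is not a non-negative rational combination of $U\cup(-E)$. By (F3), some small integer functional $\lambda$ is non-negative on $U$, non-positive on $E$, and positive on some element of $U$.

Let $\mathbf x$ be the cost of the run and $\mathbf x_0$ the cost of the skeletons. Since $\mathbf x\in\Lambda$,
$$\sum_P\lambda(\mathrm{cost}\,P)=\lambda(\mathbf x)-\lambda(\mathbf x_0)\le\lambda(\mathbf e_0)-\lambda(\mathbf x_0)\le C'(m+1), \tag{2}$$
where $C'$ is small and independent of the decomposition.

*Finding rare rules.* Fix a pump $P$. For a nonterminal $Y$ of $H(P)$, let $\varphi(Y)$ be the least value of $\lambda$ on the cost of a derivation tree from $Y$. This minimum exists, because by Lemma 5.2 deleting a pump never increases the value.

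Define the *slack* of a rule $Y\to YZ'$ or, more generally, $Y\to ZZ'$ as $\varphi(Z)+\varphi(Z')-\varphi(Y)$. Define the slack of a rule $Y\to\tau$ as $\lambda(\mathrm{cost}\,\tau)-\varphi(Y)$. Slacks are non-negative integers. By telescoping, the slacks of the nodes of any pump $Q$ of $H(P)$ sum to $\lambda(\mathrm{cost}\,Q)$.

This applies to $P$ itself. By (2), at most $C'(m+1)$ nodes in all pumps together have positive slack.

*Refining.* Mark these nodes and all current skeleton nodes, and apply Lemma 4.2 again. The size grows by at most a fixed small factor.

A new pump $P'$ is connected and avoids the old skeleton, so it lies inside one old pump $P$. There are two cases.

- The top of $P'$ is on the spine of $P$. The foot of $P$ is marked, so it lies at or below the foot of $P'$. The old and new tags then agree.
- The top of $P'$ is off the spine of $P$. Then all nodes of $P'$, and its foot, have the same old tag.

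In both cases, replacing new tags by old ones maps the rules of $H(P')$, other than the $\varepsilon$-rule, to rules of $H(P)$ with slack zero. So it maps each cycle of $P'$ to a cycle of $P$ of the same cost, on which $\lambda$ vanishes. The new set $U'$ therefore satisfies
$$U'\subseteq U\cap\ker\lambda .$$

The dimension of the span of $U$ strictly decreases. Since $U=\emptyset$ is balanced, there are at most $D$ refinements, and the final size is small. ∎

### 5.3 Constructing Short Witnesses

*Proof of Proposition 5.1.* Take the decomposition of Lemma 5.3, with skeleton cost $\mathbf x_0$. By Lemma 5.2, the condition
$$\mathbf x_0+\sum_{u\in U}y_u\,u\in\Lambda$$
has a solution over $\mathbb N$. By (F2), it has a small solution $(y_u)$. For the same reason, (1) has a small solution with all $a_u\ge1$.

For each pump $P$, choose a small full variant $C_P$. By Lemma 5.2, the total cost of the $C_P$ can be written as $\sum_u z_u u$, with small $z_u\in\mathbb N$. Scale the solution of (1) by a small factor so that $a_u\ge z_u$ for all $u$. For each $u\in U$, choose one pump $P(u)$ and one of its cycles of cost $u$.

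We build two small full variants of each pump, both starting from $C_P$.

- To obtain the variants $R_P$, insert the chosen cycle for $u$ into the variant of $P(u)$ exactly $a_u-z_u$ times, for each $u$.
- To obtain the variants $I_P$, insert it $y_u+a_u-z_u$ times.

Set
$$\mathbf d=\sum_u a_u u,\qquad \mathbf b=\mathbf x_0+\sum_u y_u u+\mathbf d .$$
By (1), the pair $(\mathbf b,\mathbf d)$ is a small ray of $\Lambda$. The $R_P$ have total cost $\mathbf d$. The skeletons and the $I_P$ have total cost $\mathbf b$.

Given $\mathbf n$, replace each pump $P$ of process $p$ by $I_P$ followed by $n_p$ nested instances of $R_P$. This gives local traces $w_p$ of total cost $\mathbf b+\mathbf n\circ\mathbf d$, with $|w_p|\le K_0(n_p+1)$ for a small $K_0$. Each non-empty side of $p$ is replaced by $n_p+1$ copies.

Let $K=kK_0$. If $\mathbf n$ is $K$-steep, then $n_p\ge\sum_{(p,q)\in\mathsf{ch}}|w_q|$. Lemma 4.3 now gives the run. ∎

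*Proof of the upper bound in Theorem 3.4(1).* By (F1), $\Phi$ is a union of linear sets with small bases and periods. Apply Proposition 5.1 to one that contains the cost of a run.

By tameness, some $K$-steep $\mathbf n$ puts $\mathbf b+\mathbf n\circ\mathbf d$ in one of these linear sets. After adding slack variables, this condition is a system of $D+|\mathsf{ch}|$ equations with small coefficients and a small number of unknowns. By (F2), we can take $\mathbf n$ small. The resulting run has small length.

The algorithm guesses this run and checks its steps. It then guesses values for the existential variables of the formula, which can be small by (F2), and checks the formula. ∎

## 6 Undecidability

A specification that is not tame bounds the speed of some parent relative to one of its children. We first find a ray on which this bound is tight. We then use the ray to exclude all missed observations.

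### 6.1 Tight Rays

Call $\mathbf t\in\mathbb N^k$ *monotone* if $t_p\ge t_q$ for all channels $(p,q)$.

**Lemma 6.1.** If $\Phi$ is not tame, there are a ray $(\mathbf b,\mathbf d)$ and a channel $(p,q)$ such that every monotone $\mathbf t$ with $\mathbf b+\mathbf t\circ\mathbf d\in\Phi$ has $t_p=t_q$.

*Proof.* Let $(\mathbf b',\mathbf d')$ be a ray that violates tameness. For $F\subseteq\mathsf{ch}$ and $K\ge1$, let $S(F,K)$ be the set of monotone $\mathbf n$ such that:

- $\mathbf b'+\mathbf n\circ\mathbf d'\in\Phi$;
- every entry of $\mathbf n$ is at least $K$;
- $n_i\ge K(n_j+1)$ for all $(i,j)\in F$.

Each $S(\emptyset,K)$ contains a constant vector, whereas $S(\mathsf{ch},K)$ is empty for some $K$. Add channels one at a time. We find a set $F$, a channel $(p,q)$ and a number $K_0$ such that every $S(F,K)$ is non-empty, but $S(F\cup\{(p,q)\},K_0)$ is empty.

Let $S=S(F,K_0)$. On $S$, the entry $n_q$ is unbounded and $n_q\le n_p<K_0(n_q+1)$. Write the Presburger set $S$ as a finite union of linear sets. Every period $\mathbf g$ is monotone, satisfies $g_i\ge K_0g_j$ for $(i,j)\in F$, and satisfies $g_q\le g_p\le K_0g_q$. Some period has $g_q>0$.

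Among the periods with $g_q>0$, choose one maximising $g_p/g_q$. Call it $\mathbf g$, and let $\mathbf n^0$ be the base of its linear set. The functional
$$\mu(\mathbf n)=g_qn_p-g_pn_q$$
is non-positive on all periods, so it is bounded above on $S$. Choose an integer $M>\sup_S\mu-\mu(\mathbf n^0)$, and put
$$\mathbf b=\mathbf b'+\mathbf n^0\circ\mathbf d',\qquad \mathbf d=M\,\mathbf g\circ\mathbf d' .$$
This is a ray, since $\mathbf n^0+tM\mathbf g\in S$ for all $t$.

Suppose $\mathbf t$ is monotone and $\mathbf b+\mathbf t\circ\mathbf d\in\Phi$. The vector with entries $n_i=n^0_i+Mt_ig_i$ satisfies all the conditions defining $S$. Moreover,
$$\mu(\mathbf n)=\mu(\mathbf n^0)+Mg_pg_q(t_p-t_q).$$
The choice of $M$ forces $t_p=t_q$. ∎

### 6.2 The Reduction

*Proof of Theorem 3.4(2).* It is undecidable whether two pushdown automata $\mathcal A_1,\mathcal A_2$ accept a common word [9]. We may assume that they accept by final state with an empty stack, and take one transition per letter. For the latter, let $\varepsilon$-moves read a new padding letter, which both automata may also skip.

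Take $(\mathbf b,\mathbf d)$ and $(p,q)$ from Lemma 6.1. Each process $i$ behaves as follows.

1. An initial step pays block $i$ of $\mathbf b$ and sets a bit in the control state to 0.
2. The process performs any number of *rounds*. A round is one transition that pays block $i$ of $\mathbf d$ and flips the bit. Its guard requires every parent to hold the new value of the bit.
3. A free final step enters the target state, which holds no bit.

In its rounds, $p$ also simulates $\mathcal A_1$ on a guessed word and stores the latest letter in its state. Process $q$ simulates $\mathcal A_2$ on the letters it observes. Both can finish only in accepting states, and the target stacks are empty.

Suppose the automata accept a common word of length $t$. After the initial steps, perform $t$ rounds in lock-step, each in the order $1,\dots,k$. This gives a run of cost $\mathbf b+t\mathbf d\in\Phi$.

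Conversely, let a run have cost in $\Phi$, and let process $i$ perform $t_i$ rounds. Fix a channel, and let $m_r$ be the number of rounds the parent has performed when the child performs its $r$-th round. The guards give $m_r\equiv r\pmod2$, so $1\le m_1<m_2<\cdots$. Thus $\mathbf t$ is monotone, and Lemma 6.1 gives $t_p=t_q$. On the channel $(p,q)$ this forces $m_r=r$ for all $r$. Hence $q$ reads exactly the word guessed by $p$, and both automata accept it. ∎

*Proof of the lower bound in Theorem 3.4(1).* Fix a nondeterministic exponential-time Turing machine. For a given input, the construction of [9] gives two pushdown automata of polynomial size whose common words encode the accepting computations. They make linearly many moves on a word. We can therefore compute a number $L$, with polynomially many bits, such that the machine accepts if and only if the padded automata accept a common word of length $L$.

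Use the network above with only $p$ and $q$. Let each round cost 1 and all other steps cost 0. The specification $x_p=x_q=L$ is finite, hence tame, and holds on some run exactly when the machine accepts. ∎

## 7 Approximating Mean Costs

The *mean cost* of a non-empty run is its cost divided by its length. Exact questions about it are undecidable, already for two processes. In the reduction of Section 6.2, give the rounds of $p$ weight 0, the rounds of $q$ weight 2, and all other steps weight 1. A run has mean weight at least 1 if and only if $t_p=t_q$.

### 7.1 Two Stacks

**Theorem 7.1.** Suppose at most two processes use their stacks, and let $0<\varepsilon<1$. For every non-empty run, there is a non-empty run of length at most $2^{\mathrm{poly}(s)}/\varepsilon^3$ whose mean cost differs from it by at most $\varepsilon$ in each coordinate.

Consequently, the supremum and infimum of any linear function of the mean cost are computable to any precision. The number of finite-state processes is unrestricted.

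The proof cuts a run into pieces with short boundaries and keeps a representative sample. Acyclicity lets us repair the sample at a price proportional to its boundary.

*Proof.* Let $W\geq 1$ bound the entries of transition costs. Since $W$ is small, it suffices to achieve error $\varepsilon W$. We choose parameters $r$ and $L$ below. Let $\rho$ be a run of length $T>L$; shorter runs need no change.

*Cutting.* Draw the positions of $\rho$ on a line and join consecutive ones. Draw the derivation tree of one stack-using process above the line, and that of the other below it. The resulting graph is planar, has degree at most 3, and has at most $2T$ vertices.

Lipton and Tarjan [13] showed that deleting $O(n/\sqrt r)$ vertices from an $n$-vertex planar graph leaves components with at most $r$ vertices. Make each deleted vertex a singleton. This partitions our graph into *pieces* with at most $r$ vertices and at most $\gamma T/\sqrt r$ edges between different pieces, for an absolute constant $\gamma$.

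*Sampling.* For a piece $Q$, let $y(Q)\in\mathbb N^{D+2}$ record the cost of its positions, their number, and the number of edges leaving $Q$. Put $\theta=L/T$. The polytope
$$\Big\{z\in[0,1]^{\text{pieces}}:\ \sum_Qz_Q\,y(Q)=\theta\sum_Qy(Q)\Big\}$$
is non-empty, and a vertex of it has at most $D+2$ fractional entries. Fix such a vertex, and let $Z$ be the union of the pieces with $z_Q=1$. Then:

- the number of positions in $Z$ differs from $L$ by at most $(D+2)r$;
- their cost differs from $\theta\,\mathrm{cost}(\rho)$ by at most $(D+2)rW$ in each coordinate;
- the number $\beta$ of edges leaving $Z$ is at most $2\gamma L/\sqrt r$.

In particular, the positions in $Z$ form at most $\beta+1$ intervals.

*Repairing.* For $p=k,\dots,1$, we choose which steps of $p$ to *retain*. Call a retained step *extra* if it is outside $Z$. Let $e$ be the number of extra steps chosen before $p$ is treated.

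If $p$ uses its stack, mark the nodes of $T_p$ in $Z$. Otherwise, take $G_p$ to be the Chomsky form of a right-linear grammar, so that $T_p$ is a comb, and mark the leaves in $Z$ together with their parents. In both cases, the marked set has at most $2(\beta+1)$ boundary edges.

Next, for each retained step of a child of $p$, mark the last position of $p$ before that step, if there is one. Outside $Z$, this marks at most one leaf per interval of $Z$ and one per extra step. So it adds at most $\beta+1+e$ leaves, and at most as many boundary edges.

Apply Lemma 4.1 and retain the leaves of the skeleton. This adds at most $2^{O(N)}(\beta+1+e)$ extra steps. After all processes are treated, there are at most $C(\beta+1)$ extra steps, with $C$ small.

Let $\rho'$ consist of the retained steps in their original order. Its projections are yields of skeletons, so they are local traces. At each retained step, every parent has made the same last transition as in $\rho$, or has not moved in either sequence. All guards therefore hold, and $\rho'$ is a run.

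*Error.* Put $\eta=(D+2)r+C(\beta+1)$. Then
$$\big||\rho'|-L\big|\le\eta,\qquad \|\mathrm{cost}(\rho')-\theta\,\mathrm{cost}(\rho)\|_\infty\le W\eta .$$
Choose $r=\lceil(16C\gamma/\varepsilon)^2\rceil$ and $L=\lceil8((D+2)r+C)/\varepsilon\rceil$. Then $\eta\le\varepsilon L/4$, so $0<|\rho'|\le2L$. The two mean costs differ by at most $2W\eta/L\le\varepsilon W$. Finally, $L\le2^{\mathrm{poly}(s)}/\varepsilon^3$. ∎

### 7.2 Revisiting Our Example

Both values in (Q1) are computable by Corollary 3.5. Question (Q2) is tame, so it is in NEXPTIME, and a positive answer has a witness of exponential length.

Question (Q3) is not tame, as the ray with base $(0,0)$ and direction $(x_{\mathsf d},x_{\mathsf w})=(1,2)$ shows. It is therefore undecidable.

The value in (Q4) is computable to any precision by Theorem 7.1. However, no algorithm decides whether some run reaches a given mean.

## 8 Conclusion

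Every Presburger question about the joint costs of an acyclic pushdown network either has exponential witnesses or is undecidable, and tameness determines which. With two stacks, mean costs remain approximable on the undecidable side. We close by relating these results to earlier work and stating their limits.

**Acyclic Networks.** The model and its qualitative analysis are due to Atig et al. [3]. Aiswarya, Mal and Saivasan [1] proved NEXPTIME-completeness of cost-free reachability for the lossy-channel variant, and later studied transducer constraints [2]. The weighted model is from Nevatia and Basin [14]. Their semirings include non-additive domains, such as language closures, which we do not treat. For additive costs, Theorem 3.4 replaces separate per-process aggregates by a classification of all joint Presburger constraints.

**Counting and Pumping.** Skeletons and cycles go back to Parikh [16]. Shrinking derivation trees to bound witnesses also underlies [1], and the use of pumps to supply arbitrary subwords is familiar from Courcelle [5]. Lemma 5.3 adapts two ideas from vector addition systems: Kosaraju's refinement of components that cannot be iterated [11], and Leroux and Schmitz's use of the dimension of the cycle space as a rank [12]. That a subword of full length is the whole word is a folklore source of undecidability. Lemma 6.1 makes this observation apply to every specification that is not tame. We give a procedure for recognising tameness only when the ancestor relation is total. The classification itself holds for all acyclic topologies.

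**Approximation.** The connection between stack computations and graph separators is classical [7], as is the use of planar separators for approximation [13]. Jeandel [10] proved a result of a similar flavour for the speed and entropy of one-tape Turing machines, where all initial configurations are allowed. Our runs have prescribed endpoints, which is why the repair step needs acyclicity. Graphs formed by three stacks can be expanders [6], so our proof does not extend to them. Whether mean costs are approximable with three stacks remains open.

## A Proof of Proposition 3.3

Assume first that the ancestor relation is total, so that every $(p,p+1)$ is a channel. By quantifier elimination, $\Phi$ is defined by a Boolean combination $\psi$ of congruences and inequalities $\mathbf a\cdot\mathbf x\ge r$. For such an inequality, let $\alpha_p$ be the contribution of block $p$ to $\mathbf a\cdot\mathbf d$.

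Define two Presburger formulas in $(\mathbf b,\mathbf d)$. Both evaluate the congruences of $\psi$ at $\mathbf b$.

- The formula $\psi_\infty$ replaces each inequality by $(\mathbf a\cdot\mathbf d,\ \mathbf a\cdot\mathbf b-r)\ge_{\mathrm{lex}}0$.
- The formula $\psi_{\mathrm{lex}}$ replaces it by $(\alpha_1,\dots,\alpha_k,\ \mathbf a\cdot\mathbf b-r)\ge_{\mathrm{lex}}0$.

We claim that $\Phi$ is tame if and only if $\psi_\infty$ implies $\psi_{\mathrm{lex}}$. This proves part 1.

Fix $\mathbf b,\mathbf d$. Let $m$ be a multiple of all moduli that exceeds every $|\mathbf a\cdot\mathbf b-r|$. For all $t\ge1$, and all $K$-steep $\mathbf n$ with $K$ large enough, comparing atoms gives
$$\psi(\mathbf b+mt\mathbf d)\iff\psi_\infty(\mathbf b,\mathbf d),$$
$$\psi\big(\mathbf b+m(\mathbf n+\mathbf 1)\circ\mathbf d\big)\iff\psi_{\mathrm{lex}}(\mathbf b,\mathbf d).$$

If $\Phi$ is tame and $\psi_\infty$ holds, then $(\mathbf b+m\mathbf d,m\mathbf d)$ is a ray, and tameness gives $\psi_{\mathrm{lex}}$. Conversely, every ray satisfies $\psi_\infty$, and hence $\psi_{\mathrm{lex}}$ if the implication holds. The vector $m(\mathbf n+\mathbf 1)$ is $K$-steep whenever $\mathbf n$ is $2K$-steep, so $\Phi$ is tame.

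For part 2, add all channels $(p,q)$ with $p<q$. This only makes tameness harder to satisfy. It now suffices to check the implication for each inequality.

If all $\alpha_p$ vanish, its two translations agree. Otherwise, $\sum_p\alpha_p\ge0$ gives some $\alpha_q>0$. Every earlier $\alpha_p$ is non-negative by the sign condition, so the first non-zero entry is positive. ∎

## B Proof of Corollary 3.5

Write the total weight as $\mathbf a\cdot\mathbf x$, and let $\Phi=\{\mathbf x:\mathbf a\cdot\mathbf x\ge r\}$. Assume the sign condition, and let $(\mathbf b,\mathbf d)$ be a ray. The block contributions $\alpha_p$ to $\mathbf a\cdot\mathbf d$ have a non-negative sum. If they all vanish, any steep vector works.

Otherwise some $\alpha_q>0$, and $\alpha_p\ge0$ for each proper ancestor $p$ of $q$. Take a $K$-steep vector with positive entries. Multiply its entries at $q$ and at the ancestors of $q$ by a large integer. The vector stays $K$-steep, and the weight eventually exceeds $r$. So $\Phi$ is tame.

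To bound the supremum, take any run and a small aligned decomposition from Lemma 4.2. If no pump has positive weight, the weight of the run is at most that of its skeletons, which is small.

Suppose instead that a pump $P$ of process $q$ has positive weight. Repeat all pumps often enough to satisfy Lemma 4.3. Then add arbitrarily many repetitions of $P$, and increase the repetitions at the proper ancestors of $q$ as the lemma requires. These ancestors have no negative transitions, so the supremum is $+\infty$.

If any run exists, a run of small length exists, since $\mathbb N^D$ is tame. A finite supremum is therefore small in absolute value, and threshold queries compute the supremum.

Finally, suppose a negative process $p$ is a proper ancestor of a positive process $q$. Choose a non-zero $\mathbf d$, supported on a negative coordinate of $p$ and a positive coordinate of $q$, with $\mathbf a\cdot\mathbf d=0$. Choose any $\mathbf b\in\Phi$. For $K$-steep $\mathbf n$ we have $n_p-n_q\ge K$, so $\mathbf b+\mathbf n\circ\mathbf d\notin\Phi$ when $K$ is large. Theorem 3.4(2) applies. ∎

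## C Proof of Lemma 4.1

Let $M(v)$ be the set of marked nodes in the subtree at $v$. Start at the root. At a node $v$, choose a descendant $v'$, possibly $v$ itself, with the same nonterminal and with $M(v')=M(v)$, such that no proper descendant of $v'$ has both properties. If $v'\ne v$, take the pump from $v$ to $v'$. Put $v'$ in the skeleton and continue at its children.

No pump contains a marked node. Two skeleton nodes on one branch with the same set $M(\cdot)$ have different nonterminals. We count the unmarked skeleton nodes $v$ in two groups.

*Nodes with $M(v)\ne\emptyset$.* The set of highest marked nodes below $v$ determines $M(v)$, and its elements are lower ends of edges in $\partial M$. Any two such sets are nested or disjoint, so there are at most $2|\partial M|$ of them. Nodes with the same set lie on one branch, so each set occurs at most $N$ times. This group has at most $2N|\partial M|$ nodes.

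*Nodes with $M(v)=\emptyset$.* These form subtrees of the skeleton with fewer than $2^N$ nodes each. A maximal such subtree is the whole skeleton, or hangs from a node of the first group, or hangs from a marked node through an edge of $\partial M$. Each node of the first group carries at most one. So there are at most $(2N+1)|\partial M|+1$ such subtrees.

The two groups together have at most
$$(2N+1)(|\partial M|+1)\,2^N\le2^{2N+1}(|\partial M|+1)$$
nodes. ∎
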